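# The q-Brauer algebra, the BMW algebra, and quantum symmetric pairs at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit isomorphism between Wenzl's $q$-Brauer algebra and the Birman–Murakami–Wenzl algebra, valid outside one family of root-of-unity parameters. In that family we realize the $q$-Brauer algebra on the spinor representations of $U_q(\mathfrak{so}_{2m+1})$. This expresses its decomposition numbers at roots of unity as tilting multiplicities. We then consider the quantum symmetric pairs $(GL_{2m},Sp_{2m})$ and $(GL_{2m+1},O_{2m+1})$. At every complex root of unity $q\ne\pm1$, their representation categories are equivalent to explicit categories of $U_q(\mathfrak{so}_{2m+1})$-modules.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\neq2$. Let $q,z\in k^\times$ with $c=q-q^{-1}\ne0$, and let $\ell$ be the order of $q^2$. The Hecke algebra $\mathcal H_n$ has generators $H_i$ satisfying the braid relations and $H_i^2=cH_i+1$.

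The $q$-Brauer algebra $Br_n(q,z)$ is generated by $\mathcal H_n$ and an element $e$, subject to
$$e^2=\delta e,\quad H_1e=eH_1=qe,\quad eH_2e=ze,\quad H_ie=eH_i\ (i>2),\quad \Phi e_{(2)}=e_{(2)}=e_{(2)}\Phi .$$
Here $\delta=(z-z^{-1})/c$, $\Phi=H_2H_3H_1^{-1}H_2^{-1}$ and $e_{(2)}=e\Phi e$. After rescaling generators, this is Wenzl's algebra with parameters $z^2,q^2$. It has dimension $(2n-1)!!$ [W, Theorem 3.8], and changing the sign of $q$ or $z$ gives an isomorphic algebra.

Wenzl introduced it to understand quantum symmetric spaces at roots of unity. In his closing remarks he asked for its decomposition series and for a topological interpretation. He also pointed to the need for a non-semisimple representation theory of the corresponding coideal algebras, now called iquantum groups.

### Previous results

- The algebra is cellular when $\delta\neq0$ [Ng], and its semisimplicity criterion is known [RSS, GW]. Blocks and decomposition matrices are listed as goals in [RSS], even for $q$ not a root of unity.
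- For generic $q$ it is in Schur duality with the iquantum groups of types AI and AII [Mo, ST, CS, SSS].
- Integral forms and Frobenius splittings of quasi-split iquantum groups are studied in [BS]. De Concini–Kac forms at roots of unity are studied in [SZ].
- For the BMW algebra, Rui and Song [RS] identified decomposition numbers with tilting multiplicities. The $q$-Brauer algebra has been regarded as a different deformation of the Brauer algebra [W, RSS].

To my knowledge, neither the decomposition numbers of $Br_n$ nor those of the divided-power forms of types AI and AII in general rank were known.

### Results

Let $BMW_n(q,r)$ have the usual generators $T_i,E_i$. Its Jucys–Murphy elements are $X_1=r$ and $X_{i+1}=T_iX_iT_i$.

**Theorem A.** *If $z\notin-q^{2\mathbb Z}$ and $r=z/q$, there is an isomorphism $Br_n(q,z)\to BMW_n(q,r)$ given by*
$$H_i\mapsto T_i+(q^2-1)\,E_i\,(q+X_i)^{-1},\qquad e\mapsto\frac{z+1}{q+r}\,E_1 .$$

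Thus $Br_n$ is an algebra of tangles, and the quotient map $BMW_n\to\mathcal H_n$ splits. The isomorphism does not match the Markov traces, which is why Wenzl's semisimple quotients differ from those of the BMW algebra. Since $z$ may be replaced by $-z$, the only parameters not covered are those with $\ell$ even and $z\in q^{2\mathbb Z}$.

Let $U$ be Lusztig's quantum group of $\mathfrak{so}_{2m+1}$, with parameter $q$ for long roots and $q^{1/2}$ for short roots. Write $\Delta(\lambda)$, $\nabla(\lambda)$, $\mathsf T(\lambda)$ for its Weyl, dual Weyl and indecomposable tilting modules. Let $V$ be the vector module, and let $S$ be the spin module, of highest weight $\sigma=(\frac12,\dots,\frac12)$. We consider two cases.

| | Case (O) | Case (Sp) |
|---|---|---|
| hypothesis, for all odd $j$ | $q^j\ne-1$ | $q^j\ne1$ |
| $N$ and $q'$ | $2m+1$ and $q$ | $2m$ and $-q^{-1}$ |
| category $\mathcal C$ of finite-dimensional $U$-modules | $\mathbb Z/2$-graded, weights in $\mathbb Z^m$ | weights in $\sigma+\mathbb Z^m$ |
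| base object $I$ | $k$ | $S$ |
| functor $F$ | $-\otimes V$, with $V$ odd | a summand of $-\otimes V$ (§4) |
| $\hat\lambda$ and $\lambda^\natural$, for a partition $\lambda$ | $\lambda$ and $\lambda$ | $\lambda+\sigma$ and the transpose of $\lambda$ |

The cell modules $C(\lambda)$ of $Br_n$, for $|\lambda|=n,n-2,\dots$, are the specializations of its generic simple modules.

**Theorem B.** *In both cases there is a surjection $Br_n(q',q^N)\to\operatorname{End}_U(F^nI)$. For $m\ge n$ it is an isomorphism. The simple modules $D(\mu)$ are then indexed by the summands $\mathsf T(\hat\mu)$ of $F^nI$, and*
$$[C(\lambda^\natural):D(\mu)]=(\mathsf T(\hat\mu):\Delta(\hat\lambda)).$$
*Up to the signs of its parameters, every $Br_n(q,z)$ with $q$ a root of unity and $z\in\pm q^{\mathbb Z}$ arises in this way with $m\geq n$.*

For all other parameters Theorem A applies, and the decomposition numbers over $\mathbb C$ are the known ones for the BMW algebra, surveyed in [RS, §1]. Over $\mathbb C$, the multiplicities in Theorem B are values of parabolic affine Kazhdan–Lusztig polynomials wherever Soergel's formula [So] is established; [RS] use it for $\ell\geq29$. Our proofs do not use that formula.

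For the last theorem, let $\mathbb V$ be the vector module of $U_q(\mathfrak{gl}_N)$, with basis $x_1,\dots,x_N$. The Hecke algebra acts on its tensor powers by
$$H(x_i\otimes x_j)=\begin{cases}q\,x_i\otimes x_i&i=j,\\ x_j\otimes x_i&i<j,\\ x_j\otimes x_i+c\,x_i\otimes x_j&i>j.\end{cases}$$
In cases (O) and (Sp) respectively, put
$$u=\sum_{i=1}^Nq^{i-1}x_i\otimes x_i,\qquad u=\sum_{i=1}^mq^{2i-2}(x_{2i}\otimes x_{2i-1}-q\,x_{2i-1}\otimes x_{2i}).$$
Regard $u$ as the map $\mathbb V^{\otimes n}\to\mathbb V^{\otimes n+2}$, $w\mapsto u\otimes w$, and let $t=q^{1-N}u^{\mathsf T}$.

Let $\mathcal O^\imath$ be the quotient coalgebra of $\bigoplus_n\operatorname{End}(\mathbb V^{\otimes n})^*$ whose dual consists of the families of operators commuting with all $H_i$, $u$ and $t$. This is the quantum symmetric subgroup. At $q=1$ it is the coordinate ring of $O_N$ or $Sp_N$. For generic $q$, Schur duality identifies its comodules with the tensor modules of the iquantum group of type AI (with a parity grading) or AII.

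**Theorem C.** *Let $\operatorname{char}k=0$ and let $q$ be a root of unity. In both cases there is an equivalence of abelian categories*
$$\Omega:\mathcal C\longrightarrow\{\text{finite-dimensional }\mathcal O^\imath\text{-comodules}\}$$
*with $\Omega(I)=k$, $\ \Omega(FM)\cong\Omega(M)\otimes\mathbb V$ and $\dim\Omega(M)=\dim M/\dim I$. Moreover:*

1. *The comodules form a highest weight category. Each $\mathbb V^{\otimes n}$ is tilting, and $Br_n(q',q^N)$ surjects onto its endomorphism algebra.*
2. *The standard objects are specializations of the generic simple comodules. Their decomposition numbers are those of the corresponding Weyl modules of $U$.*
3. *$\mathcal O^\imath$ is the specialization of the torsion-free integral form of the generic coalgebra.*

Each of the two hypotheses holds for at least one of $\pm q$. The coalgebras for $q$ and $-q$ are isomorphic: multiply each basis tensor by $(-1)^{\text{inversions}}$ and by a suitable sign depending only on its weight. So Theorem C covers every root of unity other than $\pm1$. In particular, Lusztig's character formula for $U$, wherever it is established, gives the dimensions of all simple comodules. Theorem C does not treat type AI with $N$ even.

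The use of Jucys–Murphy elements to pass between presentations is in the spirit of [BK, BSW]. Centralizers of $S\otimes V^{\otimes n}$ for generic $q$ were studied in [OW]. The exactness argument in §6 adapts an idea from the theory of exact module categories [EGNO].

## 2. From Kauffman relations to q-Brauer relations

### The q-Brauer category

We use a version of the category of [ST, SSS]. Let $\mathcal B(q,z)$ be the linear category with objects $n\ge0$, generated by the algebras $\mathcal H_n$ and by morphisms $u:n\to n+2$ and $t:n+2\to n$. The relations are

- **(B1)** $H_{i+2}u=uH_i$, $\ tH_{i+2}=H_it$;
- **(B2)** $H_1u=qu$, $\ tH_1=qt$, $\ tu=\delta$, $\ tH_2u=z$;
- **(B3)** $\Phi uu=uu$, $\ tt\Phi=tt$, $\ t\Phi u=ut$.

**Lemma 1.** *Every morphism is a linear combination of morphisms $h\,u^it^jh'$ with $h,h'$ in Hecke algebras. The assignment $e\mapsto ut$ gives a surjection $Br_n(q,z)\to\operatorname{End}_{\mathcal B}(n)$.*

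*Proof.* There are at most three double cosets of $S_2\times S_{n-2}$ in $S_n$. Hence $1,H_2,\Phi$ generate $\mathcal H_n$ as a bimodule over $\langle H_1,H_3,H_4,\dots\rangle$, and
$$t\,\mathcal H_nu\subset\mathcal H_{n-2}+\mathcal H_{n-2}\,ut\,\mathcal H_{n-2}.$$
Repeated use of this inclusion and of (B1) proves the first claim.

The relations of $Br_n$ follow at once from (B1)–(B3). Let $\Phi^{[j]}$ denote $\Phi$ with all indices raised by $2j$. Then (B1) and (B3) give
$$u^{b+1}t^{b+1}=ut\,\Phi^{[0]}\cdots\Phi^{[b-1]}\,u^bt^b .$$
This proves surjectivity. It also shows that Wenzl's element $e_{(b)}$ maps to $u^bt^b$. ∎

### A change of generators

Let $F$ be an endofunctor of a linear category with finitely generated Hom spaces. Picture $F^nM$ as $M$ followed by $n$ strands. A subscript $i$ means that a natural transformation is applied starting at strand $i$.

Suppose we have natural transformations
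$$X:F\to F,\qquad T:F^2\to F^2,\qquad \eta:\mathrm{id}\to F^2,\qquad \varepsilon:F^2\to\mathrm{id},$$
with $X$ invertible. Put $E=\eta\varepsilon$ and assume:

- **(K1)** $\varepsilon_1\eta_2=\varepsilon_2\eta_1=1$, $\ X_1X_2\eta=\eta$, $\ \varepsilon X_1X_2=\varepsilon$;
- **(K2)** $X_1T=(T-c+cE)X_2$, $\ TX_1=X_2(T-c+cE)$;
- **(K3)** $(T_2-c)\eta_1=(T_1-c)\eta_2$, $\ \varepsilon_1(T_2-c)=\varepsilon_2(T_1-c)$.

Let $a$ be a scalar such that $1+aX^{\pm1}$ are invertible. Define
$$f=(1+aX)^{-1},\quad \bar f=(1+aX^{-1})^{-1},\quad \theta=\varepsilon f_1,\quad \kappa=\bar f_1^{-1}\eta,\quad H=T+c\,\eta\theta .$$
In formulas for maps between one and three strands, an unindexed $f$ or $\bar f$ acts on the single strand. By (K1), $\theta_1\eta_2=f$ and $\theta_2\eta_1=\bar f$.

**Lemma 2.** *We have $\theta_1H_2=\theta_2H_1$ and $H_2\kappa_1=H_1\kappa_2$.*

*Proof.* The second relation of (K2) gives
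$$f_2T=Tf_1-c(1-f_2)(1-E)f_1.$$
Apply $\varepsilon_2$ and use (K3):
$$\theta_2T_1=(\theta_1T_2-c\theta_1+c\varepsilon_2f_1)-c\varepsilon_2f_1+cf\theta_2+c(1-\bar f)\theta_1 .$$
This simplifies to the first identity:
$$\theta_2T_1+c\bar f\theta_1=\theta_1T_2+cf\theta_2. \tag{1}$$

For the second, (K3) gives $H_2\eta_1=(T_1-c+cE_1+c\bar f_1)\eta_2$. Multiply by $1+aX_1^{-1}$ and use (K2):
$$H_2\kappa_1=(T_1+aT_1X_2^{-1}+cE_1)\eta_2.$$
This equals $H_1\kappa_2$, because $\theta(1+aX_2^{-1})=\varepsilon$. ∎

**Proposition 3.** *Let $I$ be an object such that the $H_i$ satisfy the Hecke relations on all $F^nI$, and $X$ acts on $FI$ by a scalar $x$. Let $q'\in\{q,-q^{-1}\}$, let $\beta$ be a unit, and put $z=\beta q'\bar f(x)/f(x)$. Suppose that on $I$*
$$H\eta=q'\eta,\qquad\varepsilon H=q'\varepsilon,\qquad\beta\varepsilon\eta=(z-z^{-1})/c.$$
*Then $n\mapsto F^nI$, $u\mapsto\eta_1$, $t\mapsto\beta\varepsilon_1$ defines a functor $\Psi$ on $\mathcal B(q',z)$. Its image contains all $X_i,T_i,\eta_i,\varepsilon_i$.*

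*Proof.* Here $\theta_1=f(x)\varepsilon_1$, and $\kappa_1$ is a unit multiple of $\eta_1$. Relation (B1) is naturality. The only part of (B2) not assumed follows from
$$\theta_1H_2\eta_1=\theta_2H_1\eta_1=q'\bar f(x).$$

Lemma 2 gives $\theta_1\Phi=\theta_2H_3H_2^{-1}=\theta_3$. Naturality then yields $t\Phi u=ut$ and $tt\Phi=tt$.

Put $w=\kappa_1\kappa_1=\kappa_3\kappa_1$. Lemma 2 gives $H_1^{-1}H_2w=\kappa_2\kappa_1=H_3^{-1}H_2w$. Since $H_1w=H_3w=q'w$, we also have $H_1^{-1}H_2^{-1}w=H_3^{-1}H_2^{-1}w$. Thus $\Phi w=w$.

Finally, suppose the image contains $X_i,\eta_i,\varepsilon_i$. The inverse of an automorphism is a polynomial in it, so the image contains $\theta_i$, $\kappa_i$ and $T_i$. By (K2),
$$(H_i-c)X_{i+1}=(X_i+a)T_i-aH_i.$$
As $H_i-c=H_i^{-1}$, the image contains $X_{i+1}$. By Lemma 2 it contains $\theta_{i+1}$ and $\kappa_{i+1}$, hence also $\varepsilon_{i+1}$ and $\eta_{i+1}$. ∎

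## 3. Proof of Theorem A

Take the Kauffman skein category, with $F$ adding a strand and $I$ the empty object. Its crossing, cup and cap satisfy
$$T-T^{-1}=c(1-E),\quad T\eta=r^{-1}\eta,\quad\varepsilon T=r^{-1}\varepsilon,\quad\varepsilon\eta=1+\frac{r-r^{-1}}c,$$
together with isotopy relations such as $T_1T_2\eta_1=\eta_2$ and $T_2T_1\eta_2=\eta_1$. In particular $T^2=1+cT-cr^{-1}E$.

The endomorphism algebras are the algebras $BMW_n(q,r)$, of dimension $(2n-1)!!$ [M]. The Jucys–Murphy elements define a natural transformation $X$ satisfying (K1)–(K3), with eigenvalues in $r^{\pm1}q^{2\mathbb Z}$ [LR]. By hypothesis, $1+q^jX^{\pm1}$ is therefore invertible for every odd $j$.

Take $a=q^{-1}$. We use the following identities of rational functions. They remain true with $f$ and $\bar f$ interchanged.
$$(cf-q)(1-\bar f)=-q^{-1}f,\qquad q^2(1-f)(1-\bar f)=f\bar f,\qquad q(1-f)+cf\bar f=q\bar f. \tag{2}$$

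**Step 1: the bubble is constant.** Put $d=r^{-1}+c\,\theta\eta-q$, a natural endomorphism of the identity functor. We show that $d=0$.

The first relation of (K2) gives $f_1T=Tf_2+cf_1(1-E)(1-f_2)$. Applying $\varepsilon$ and using (2), we get
$$\theta T=r^{-1}\varepsilon-q^{-1}\theta-d\,\varepsilon(1-\bar f_1). \tag{3}$$

Substituting $X=r$ shows that $d=0$ on $I$. Suppose $d=0$ on $M$, and let $d'$ be its value on $FM$. Over $M$, (3) gives $\theta_1T_1^{-1}=q(\varepsilon_1-\theta_1)$. Hence
$$\theta_1T_2\eta_1=\theta_1T_1^{-1}\eta_2=q(1-f). \tag{4}$$
Write (1) as $\theta_2T_1-cf\theta_2=\theta_1T_2-c\bar f\theta_1$, and compose with $T_1^{-1}\eta_2=T_2\eta_1$. By (3) and (4),
$$\theta_2\eta_2-cf\big(r^{-1}-q^{-1}\bar f-d'(1-f)\big)=\theta_1\eta_1-cr^{-1}f+cq(1-f)(1-\bar f).$$
By (2), this says $d'\,(1+c^2f(1-f))=0$. The second factor equals $f^2(1+qX)(1+q^{-3}X)$, which is invertible. So $d'=0$.

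By induction $d=0$ on every object. Consequently
$$H\eta=q\eta,\qquad\theta T=r^{-1}\varepsilon-q^{-1}\theta. \tag{5}$$

**Step 2: the quadratic relation.** By (5),
$$H^2-cH-1=-cr^{-1}E+c(q-c)\eta\theta+c\,\eta(r^{-1}\varepsilon-q^{-1}\theta)=0.$$

**Step 3: the braid relation.** Let $\zeta=(T_1-c)\eta_2=(T_2-c)\eta_1$, and let $\xi$ be the common value of the two sides of (1). By (4) and (2),
$$H_1\eta_2=\zeta+c\eta_2+c\eta_1f,\qquad H_1H_2\eta_1=c\zeta\bar f+\eta_2(1+c^2\bar f)+cq\,\eta_1\bar f .$$
Therefore
$$\begin{aligned}c^{-1}(H_1H_2H_1-T_1T_2T_1)&=\eta_1\theta_1T_2T_1+H_1\eta_2\theta_2T_1+H_1H_2\eta_1\theta_1\\&=\zeta\xi+\eta_1(\xi T_1+cq\bar f\theta_1)+\eta_2(\theta_1+c\xi).\end{aligned}$$
From $\xi=\theta_2T_1+c\bar f\theta_1$ and (5) we get $\xi T_1+cq\bar f\theta_1=\theta_2+c\xi$. So
$$c^{-1}(H_1H_2H_1-T_1T_2T_1)=(\zeta+c\eta_1+c\eta_2)\xi+\eta_1\theta_2+\eta_2\theta_1 .$$
Every identity used in this step remains valid under the interchange $1\leftrightarrow2$, $f\leftrightarrow\bar f$. The right side is unchanged by that interchange. Since the $T_i$ satisfy the braid relation, so do the $H_i$.

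**Step 4: conclusion.** On $I$ we have $H=T+cf(r)E$, so also $\varepsilon H=q\varepsilon$. Proposition 3 applies with $x=r$, $q'=q$, $\beta=(qr+1)/(q+r)$ and $z=qr$. It shows that $\Psi$ is full. By Lemma 1, $Br_n(q,z)\to BMW_n(q,r)$ is onto, and the dimensions agree. ∎

The isomorphism sends $e_{(b)}$ to a unit multiple of $E_1E_3\cdots E_{2b-1}$, and sends $H_i$ to $T_i$ modulo $E_i$. It therefore preserves the labels of the generic simple modules.

## 4. The spin construction

### Quantum group facts

Put $R=k[[\pi]]$ and $K=k((\pi))$, and deform $q^{1/2}$ to $v^{1/2}=q^{1/2}(1+\pi)$. All constructions below work over $k$, $R$ and $K$, with $v$ in place of $q$ over the last two. We use these standard facts [A, P, AST].

- Finite-dimensional $U$-modules form a highest weight category, which is semisimple over $K$.
- Tilting modules are closed under tensor products, are determined by their characters, and lift uniquely to $R$. The modules $V$ and $S$ are simple and tilting.
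- Hom spaces from modules with Weyl filtrations to modules with good filtrations commute with base change.
- Every module is a subquotient of a tilting module.

Consequently, an identity between natural transformations of our exact functors, defined over $R$, can be checked on simple modules over $K$.

The module $V$ and its braiding $T$ satisfy the Kauffman relations with $r=q^{2m}$ [LR]. Let $X$ be $r$ times the double braiding on $M\otimes V$. Then (K1)–(K3) hold for $-\otimes V$. Over $K$, $X$ acts on $\Delta(\mu)\subset\Delta(\lambda)\otimes V$ by
$$v^{|\mu+\rho|^2-|\lambda+\rho|^2},\qquad\rho=(m-\tfrac12,\dots,\tfrac12).$$
The exponent is $0$ if $\mu=\lambda$. Otherwise it has the form $1\pm2(\lambda+\rho)_i$.

**Case (O).** All exponents are even, so §3 applies. Over $K$, every simple object of $\mathcal C$ occurs in a tensor power of $V$. Hence $d=0$ on all of $\mathcal C$. We obtain Hecke actions on the functors $F^n$, and a functor $\Psi:\mathcal B(q,q^{2m+1})\to\mathcal C$.

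### Case (Sp)

Now all nonzero exponents are odd. Since no odd power of $q$ equals $1$, there is a natural decomposition
$$M\otimes V=FM\oplus GM,$$
where $X=1$ on $GM$, and the eigenvalues of $X$ on $FM$ are odd powers of $q$.

Over $K$, a simple $M\in\mathcal C$ occurs exactly once in $M\otimes V$, so $GM\cong M$. In torus variables $y_i$ we therefore have
$$\operatorname{ch}FM=\operatorname{ch}M\cdot\sum_{i=1}^m(y_i+y_i^{-1}),\qquad\operatorname{ch}\Delta(\lambda+\sigma)=\operatorname{ch}S\cdot sp_\lambda . \tag{6}$$
Here $sp_\lambda$ is the irreducible character of $Sp_{2m}$. The second identity is Weyl's character formula.

The module $M\otimes V^{\otimes n}$ splits into pieces indexed by words in $F$ and $G$, which we write in the order of the strands. By (K1),
$$\eta=\tilde\eta+\eta',\qquad\varepsilon=\tilde\varepsilon+\varepsilon',$$
where the two summands involve $FF$ and $GG$ respectively. On a simple module over $K$, the scalar $\varepsilon'\eta'$ is the partial quantum trace $\dim_vGM/\dim_vM=1$. Thus $\varepsilon'\eta'=1$ always, and $\eta'$ is injective.

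The braiding commutes with $X_1X_2$, and no odd power of $q$ is an even power. So $T$ preserves both $FF\oplus GG$ and $FG\oplus GF$. Let $\tilde T$ be its block $FF\to FF$. Projecting (K1)–(K3) shows that they also hold for $(F,X,\tilde T,\tilde\eta,\tilde\varepsilon)$.

Apply §2 to these data with $a=-1$. Thus
$$f=(1-X)^{-1},\qquad\theta=\tilde\varepsilon f_1,\qquad H=\tilde T+c\tilde\eta\theta.$$

**Proposition 4.** *The operators $H_i$ satisfy the Hecke relations on $F^n$.*

*Proof.* Let $Y$ be the block $FF\to GG$ of $T$. The first relation of (K2) gives $Y=YX_2+c\eta'\tilde\varepsilon X_2$, so $Y=-c\eta'\theta$. Hence, as maps $F^2M\to M\otimes V^{\otimes2}$,
$$H=T+c\,\eta\theta. \tag{7}$$
In other words, $H$ agrees with $T$ modulo $\operatorname{im}\eta$. That image is $T$-stable and contains the image of $T^2-cT-1$. It meets $F^2M$ in zero, because $\eta'$ is injective. This proves the quadratic relation.

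On three strands, put
$$J=\operatorname{im}\eta_1+\operatorname{im}\eta_2+\operatorname{im}T_1\eta_2\subset M\otimes V^{\otimes3}.$$
The Kauffman relations show that $J$ is stable under $T_1$ and $T_2$. By (7), the image of $H_1H_2H_1-H_2H_1H_2$ lies in $J\cap F^3M$. We show that this intersection is zero.

First, the block $\varphi:FG\to GF$ of $T$ is injective. Indeed, on $FG$ we have $E=0$ and $X_2=1$. By (K2), the diagonal block of $T$ there is $cf_1$. If $\varphi'$ is the block $GF\to FG$, then $T^2=cT+1$ gives
$$\varphi'\varphi=1+c^2f_1(1-f_1)=f_1^2(1-q^2X_1)(1-q^{-2}X_1),$$
which is invertible.

Now suppose $\eta_1w_1+\eta_2w_2+T_1\eta_2w_3\in F^3M$. All three maps preserve the parity of the number of letters $G$, so we may take $w_i\in FM$. The $GFG$-component is $\varphi\eta_2'w_3$, so $w_3=0$. The $GGF$- and $FGG$-components then give $w_1=w_2=0$. ∎

We now check the remaining hypotheses of Proposition 3 for $I=S$. The module $FS$ is the Weyl module of highest weight $\sigma+(1,0,\dots,0)$, and $X$ acts on it by $x=qr$. Also $\tilde\varepsilon\tilde\eta=\varepsilon\eta-1=(r-r^{-1})/c$. By (7),
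$$\tilde\varepsilon H=\Big(r^{-1}+\frac{c+r-r^{-1}}{1-qr}\Big)\tilde\varepsilon=-q^{-1}\tilde\varepsilon .$$
The space $\operatorname{Hom}(S,F^2S)$ has rank one, and $\tilde\varepsilon\tilde\eta\ne0$ over $K$. So also $H\tilde\eta=-q^{-1}\tilde\eta$. Finally, $\bar f(x)/f(x)=-x$.

Proposition 3, with $\beta=1$, therefore gives a functor $\Psi:\mathcal B(-q^{-1},q^{2m})\to\mathcal C$.

## 5. Fullness and the proof of Theorem B

Let $\gamma$ span $\operatorname{Hom}_U(S\otimes V,S)$.

**Proposition 5.**

(a) *In case (Sp), $\Psi$ is full.*

(b) *For any $q\neq\pm1$, all $U$-maps between the modules $S\otimes V^{\otimes n}$ are generated by the $T_i,\eta_i,\varepsilon_i$ and $\gamma\otimes1$.*

*Proof.* Let $P=F$ in (a) and $P=-\otimes V$ in (b). Let $\mathcal D$ be the subcategory claimed to be full. It contains the units and counits of the self-adjunction of $P$; in (a) this is Proposition 3.

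Give the weight $\sigma+\mu$ the degree $\sum\mu_i$. Let $U'=U_q(\mathfrak{gl}_m)$ be the Levi subalgebra, so that $V=V_+\oplus V_0\oplus V_-$ over $U'$. If $s$ is a highest weight vector of $S$, the top-degree part of $P^jS$ is
$$W_j=s\otimes V_+^{\otimes j}.$$
Put $\Delta^j=UW_j$. All caps vanish on $\Delta^j$. The $T_i$ act on $W_j$ by the type A Hecke action, and in (a) they agree there with the $H_i$.

For a tilting module $M$, let $M^{\le j}$ be the step of a good filtration containing exactly the factors $\nabla(\lambda+\sigma)$ with $|\lambda|\le j$. Its degree-$j$ part $Z_j$ has a good $U'$-filtration, and is polynomial after a shift by $-\sigma$. We need three facts.

**(i)** *A $U'$-submodule of $M$ in degree $j$ that is killed by the raising divided powers for the short simple root lies in $Z_j$.* Otherwise $M/M^{\le j}$ would contain a highest weight vector of degree $j$.

**(ii)** *Every $U'$-map $W_j\to Z_j$ extends to a $U$-map $P^jS\to M^{\le j}$.* Both Hom functors are exact along good filtrations. This reduces the claim to a single factor $\nabla(\lambda+\sigma)$, where it is Frobenius reciprocity.

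**(iii)** *If $Z$ is a polynomial $U'$-module of degree $j-1$ with a good filtration, then*
$$\operatorname{Hom}_{U'}(V_+^{\otimes j},Z\otimes V_+)=\big(\operatorname{Hom}_{U'}(V_+^{\otimes j-1},Z)\otimes1\big)\,\mathcal H_j .$$
By exactness we may take $Z$ to be a dual Weyl module. For $m\ge j$ the claim holds because the Schur functor takes tensor products to induced modules. Smaller $m$ follows by truncation, which is surjective on maps from Weyl-filtered to good-filtered modules [D, Chapter 4 and Appendix].

We prove the following by induction on $n$.

> For every $j$, every $U$-map $g:\Delta^j\to P^nS$ is the restriction of a morphism of $\mathcal D$.

The case $j=0$ implies the proposition, by adjunction. For $n=0$ the statement is clear by degrees.

Let $n>0$ and $M=P^{n-1}S$. By (ii) and induction, every $U'$-map $W_i\to Z_i$ is the restriction of a morphism of $\mathcal D$. It suffices to treat the adjoint $h:P\Delta^j\to M$ of $g$. In (a), extend $h$ by zero on $G\Delta^j$. In both cases $h$ is then defined on $\Delta^j\otimes V$, which is generated by $W_j\otimes V$. We subtract morphisms of $\mathcal D$ from $h$ in three stages.

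*Stage 1.* Since $W_j\otimes V_+=W_{j+1}$, induction lets us arrange that $h(W_j\otimes V_+)=0$.

*Stage 2.* By (i), $h(W_j\otimes V_0)\subset Z_j$.

In (a), (6) shows that all factors of $F^nS$ have $|\lambda|\equiv n\pmod2$. So either $g=0$, or $j\equiv n$ and $Z_j=0$.

In (b), let $v_0$ span $V_0$. Then $\gamma(s\otimes v_0)$ is a nonzero multiple of $s$. Otherwise $\gamma$ would produce a highest weight vector of degree $-1$ in $S$. For $w\in V_+^{\otimes j}$, the braid $T_1\cdots T_j$ sends $w\otimes v_0$ to $v_0\otimes w$ plus terms whose first factor lies in $V_+$. Hence $(\gamma\otimes1)T_1\cdots T_j$ kills $W_{j+1}$ and maps $W_j\otimes V_0$ isomorphically onto $W_j$. Subtract from $h$ its composite with a suitable morphism of $\mathcal D$.

In either case we now have $h(W_j\otimes V_0)=0$.

*Stage 3.* By (i), $h(W_j\otimes V_-)\subset Z_{j-1}$. By (iii) and duality, the restriction of $h$ to $W_j\otimes V_-$ is a sum of maps $b\,\varepsilon_j\,(h'\otimes1)$, with $b:W_{j-1}\to Z_{j-1}$ and $h'\in\mathcal H_j$. Each of these is the restriction of a morphism of $\mathcal D$ that kills $W_j\otimes(V_+\oplus V_0)$. Subtracting them leaves $h=0$. ∎

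**Proposition 6.** *In case (O), $\Psi$ is full.*

*Proof.* By §3, it suffices to show that every $g:V^{\otimes n}\to k$ with $n$ even is a linear combination of tangles. By Proposition 5(b),
$$1_S\otimes g=\sum_{j\text{ even}}\gamma^{(j)}(1_S\otimes g_j).$$
Here $\gamma^{(j)}:S\otimes V^{\otimes j}\to S$ is the iterate of $\gamma$, and the $g_j$ are combinations of tangles. Take the partial quantum trace over $S$. This gives
$$(\dim_qS)\,g=\sum_j\tau_jg_j,$$
where $\tau_j$ is an $S$-loop with $j$ legs. By hypothesis, $\dim_qS=\prod_{i=1}^m(q^{i-1/2}+q^{-i+1/2})\ne0$. It remains to show that each $\tau_j$ is a combination of tangles.

Over $K$, the space $\operatorname{Hom}(S\otimes V^{\otimes2},S)$ is spanned by $1\otimes\varepsilon$ and a map factoring through the exterior square of $V$. So $\gamma^{(2)}(T+q^{-1})$ is a multiple of $1\otimes\varepsilon$, over $R$ and hence over $k$. By induction on $j$, we get $\tau_jT_i\equiv-q^{-1}\tau_j$ modulo tangles.

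The diagram $\tau_j$ is invariant under rotation, which means $\tau_jT_1\cdots T_{j-1}=r^{-1}\tau_j$. Hence $(q^{-2m}+q^{1-j})\tau_j\equiv0$. The coefficient is nonzero, because $2m+1-j$ is odd. ∎

By Nakayama's lemma, $\Psi$ is also full over $R$, and therefore over $K$.

**Proof of Theorem B.** Surjectivity follows from fullness and Lemma 1. By characters, using (6) in case (Sp), $\operatorname{End}_U(F^nI)$ has the dimension of the classical centralizer algebra of $O_N$ or $Sp_N$. For $m\ge n$ this dimension is $(2n-1)!!$, so the surjection is an isomorphism.

Let $m\ge n$ and $|\lambda|=n-2b$. Over $K$, the space $\operatorname{Hom}_U(\Delta(\hat\lambda),F^nI)$ is a simple $Br_n$-module killed by $e_{(b+1)}$. Its image under $e_{(b)}$ is the space of highest weight vectors of weight $\lambda$ in $V_+^{\otimes|\lambda|}$. This is the Specht module $\lambda$ when a single row corresponds to the eigenvalue $q$. It is therefore the Specht module $\lambda^\natural$ when a single row corresponds to $q'$. These properties characterize $C(\lambda^\natural)$.

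The same Hom space over $R$ is a lattice in this module. So over $k$ it has the composition factors of $C(\lambda^\natural)$. Applying a primitive idempotent with image $\mathsf T(\hat\mu)$ gives
$$[C(\lambda^\natural):D(\mu)]=\dim\operatorname{Hom}_U(\Delta(\hat\lambda),\mathsf T(\hat\mu))=(\mathsf T(\hat\mu):\Delta(\hat\lambda)).$$

Finally, let $q$ be a root of unity and $z=\pm q^j$. If $\ell$ is odd, we may take $j$ even.

- If $j$ is even, choose $q_1\in\{\pm q^{-1}\}$ of even order and $m\ge n$ with $q_1^{2m}=q^j$. Case (Sp) applies to $q_1$.
- If $j$ is odd and $\ell$ is even, case (O) applies to $q$, with any $m\ge n$ such that $q^{2m+1}=q^j$. ∎

## 6. Proof of Theorem C

Now $\operatorname{char}k=0$, so $v$ is transcendental over $\mathbb Q$.

### Step 1: the tensor representation

We check that the operators $H_i,u,t$ of §1 define a functor $\omega:n\mapsto\mathbb V^{\otimes n}$ on $\mathcal B=\mathcal B(q',q^N)$. Versions of this functor appear in [ST, CS, SSS].

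Relation (B1) and the eigenvalue relations in (B2) are immediate. The other two relations in (B2) amount to
$$\sum_iq^{2i-N-1}=\delta,\qquad q^{2j-N}+c\sum_{i>j}q^{2i-N-1}=q^N.$$

Next we show that $H_1H_2uu=H_3H_2uu$. Write $u=\sum u_i$ as in §1. On $u_i\otimes u_i$ the claim is trivial in case (O), and is a Temperley–Lieb relation in case (Sp). For $i<j$, let $[ab|cd]$ denote $u_i$ in positions $a,b$ and $u_j$ in positions $c,d$. Both $H_1H_2$ and $H_3H_2$ send $[12|34]+[34|12]$ to
$$[23|14]+[14|23]+c\,[24|13]+cq'[34|12].$$
This gives $\Phi uu=uu$. Transposing the same identity gives $tt\Phi=tt$.

Using these relations and the braid relations,
$$(t\Phi u)H_2uu=t\Phi H_4u^3=tH_4^{-1}H_3^{-1}H_2H_3H_4u^3=z\,uu=(ut)H_2uu .$$
The tensor $H_2uu\in\mathbb V^{\otimes2}\otimes\mathbb V^{\otimes2}$ is nondegenerate at $v=1$, hence generically. Thus $t\Phi u=ut$.

### Step 2: Ψ and ω have the same kernel over K

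By Lemma 1, every endomorphism of the object $0$ is a scalar. Let $g:n\to n'$ be a morphism of $\mathcal B$. We claim that, under either functor, $g$ has nonzero image exactly when some closed composite
$$b\,(g\otimes1_n)\,b',\qquad b':0\to2n,\quad b:n'+n\to0,$$
is nonzero. Here $\otimes1_n$ adds $n$ strands on the right. One direction is clear.

Suppose $\Psi(g)\ne0$. By fullness, we may take $\Psi(b')$ to be the unit of the self-adjunction of $F^n$. Then $\Psi((g\otimes1_n)b')\ne0$, and semisimplicity and fullness supply $b$.

Suppose $\omega(g)\ne0$. Choose $b'$ such that $\omega(b')\in\mathbb V^{\otimes n}\otimes\mathbb V^{\otimes n}$ is nondegenerate; this is possible at $v=1$. Then $\omega((g\otimes1_n)b')\ne0$. The space $\omega(\mathcal B(0,n+n'))$ is defined over $\mathbb Q(v)$, and its transpose is $\omega(\mathcal B(n+n',0))$. The standard bilinear form is anisotropic over the formally real field $\mathbb Q(v)$, so it is nondegenerate on this space. This supplies $b$.

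The kernels therefore agree over $K$, and hence over $R$. Let $\mathcal A$ be the full subcategory of $\mathcal C$ on the objects $F^nI$. By fullness and base change, **$\omega$ descends to $\mathcal A$ over $R$, $K$ and $k$.**

### Step 3: characters

For an idempotent $\iota\in\mathcal H_n$, let $F_\iota=\iota F^n$, an exact functor. Let $\chi_\iota$ be the character of $\iota\mathbb V^{\otimes n}$, restricted to the torus of $O_N$ or $Sp_N$. We claim that
$$\operatorname{ch}F_\iota M=\operatorname{ch}M\cdot\chi_\iota. \tag{8}$$
It suffices to prove this over $K$, for primitive idempotents $\iota_\nu$ indexed by partitions $\nu$. We choose them over $\mathbb Q(v)$ and regular at $v=1$.

In case (O), the operator $H$ is regular at $v=1$ and specializes to the flip. This proves (8).

In case (Sp), put $A_\nu=F_{\iota_\nu}S$ and $s_\nu=\chi_{\iota_\nu}$. At $v=1$, the functor $\omega$ yields all $Sp_N$-maps, by the first fundamental theorem of invariant theory. Step 2 and semicontinuity give
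$$\dim\operatorname{Hom}(A_\nu,A_\mu)\ge\langle s_\nu,s_\mu\rangle_{Sp_N}.$$
Sum over partitions of two fixed sizes, weighted by the dimensions of their Specht modules. By (6) the two sums agree. So every inequality is an equality.

If $\nu$ has at most $m$ rows, then $A_\nu$ is $\Delta(\nu+\sigma)$ plus terms of smaller size, as its top degree shows. Likewise $s_\nu$ is $sp_\nu$ plus terms of smaller size. Gram–Schmidt orthogonalization now gives $\operatorname{ch}A_\nu=\operatorname{ch}S\cdot s_\nu$ for all $\nu$.

This is (8) for $M=S$. Applying it to the idempotents $\iota_\nu\otimes\iota$ gives (8) for $M=A_\nu$, and these classes span the Grothendieck group.

In both cases the classes of the objects $F_\iota I$ span the Grothendieck group over $K$. Since idempotents lift from $k$ to $R$, we conclude that
$$\dim\omega(A)=\dim A/\dim I \tag{9}$$
for every summand $A$ of a direct sum of objects of $\mathcal A$.

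### Step 4: a functor that splits all exact sequences

Write $[j]_y=1+y+\dots+y^{j-1}$, and let $\ell'$ be the order of $q$. At any root of unity in characteristic zero, the Steinberg module $St$ of $U$ is simple and projective, and projective modules coincide with injective modules [Ne]. By Weyl's formula, up to a monomial,
$$\operatorname{ch}St=\prod_{i<j}[\ell]_{y_iy_j}[\ell]_{y_i/y_j}\prod_i[\ell']_{y_i}.$$

Similarly, the Steinberg module $\mathbb X$ of $U_q(\mathfrak{gl}_N)$, of highest weight $(\ell-1)(N-1,\dots,1,0)$, is a summand of a tensor power of $\mathbb V$. By quantum Schur–Weyl duality [DPS], it is the image of a Hecke idempotent $\iota$. We lift $\iota$ to $R$.

The character $\chi_\iota$ is divisible by
$$\prod_{i<j}[\ell]_{y_iy_j}[\ell]_{y_i/y_j}\prod_i[\ell]_{y_i^2},$$
and in case (O) by this product times $\prod_i[\ell]_{y_i}$. We also have $[2\ell]_y=[2]_y[\ell]_{y^2}$. It follows that $\operatorname{ch}St$ divides $\operatorname{ch}M\cdot\chi_\iota$ for every $M\in\mathcal C$:

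- In case (Sp), $\ell'=2\ell$, and $\operatorname{ch}M$ is divisible by $\operatorname{ch}S$, which is $\prod_i[2]_{y_i}$ up to a monomial.
- In case (O), either $\ell'=\ell$, or $\ell$ is even and $[2]_y$ divides $[\ell]_y$.

Let $M$ be tilting. Then $F_\iota M$ is tilting, and by (8) its character is $\operatorname{ch}St$ times the character of a virtual tilting module. So there are tilting modules $Q_1,Q_2$ with
$$F_\iota M\oplus(St\otimes Q_2)\cong St\otimes Q_1.$$
Hence $F_\iota M$ is projective.

Consider the class of objects $M$ for which $F_\iota M$ is projective. If it contains two terms of a short exact sequence, it contains the third, because projectives are injective. It contains all tilting modules. By induction on highest weights, it contains all simple modules, and so all modules.

Thus **$F_\iota$ turns every short exact sequence into a split one.** Every simple object is a subquotient of some $F^nI$. So every $F_\iota M$ is a summand of a direct sum of objects of $\mathcal A$.

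### Step 5: the equivalence

Extend $\omega$ from $\mathcal A$ to $\mathcal C$ by left Kan extension:
$$\Omega(M)=\Big(\bigoplus_n\operatorname{Hom}(F^nI,M)\otimes\mathbb V^{\otimes n}\Big)\Big/\big(gb\otimes w-g\otimes\omega(b)w\big),$$
where $b$ runs over the morphisms of $\mathcal A$. This is an $\mathcal O^\imath$-comodule, and $\Omega$ restricts to $\omega$ on $\mathcal A$.

There is a natural map
$$\Omega(M)\otimes\mathbb V\to\Omega(FM),\qquad(g\otimes w)\otimes x\mapsto Fg\otimes(w\otimes x).$$
It is an isomorphism. Writing $\eta,\varepsilon$ for the self-adjunction of $F$, its inverse sends $h\otimes w$, for $h:F^nI\to FM$, to $(\varepsilon\circ Fh)\otimes\omega(\eta_{n+1})w$. The identities $\varepsilon_1\eta_2=\varepsilon_2\eta_1=1$ show that the two maps are inverse.

The iterated isomorphisms commute with the Hecke actions, because $H$ is natural. Hence
$$\Omega(M)\otimes\mathbb X\cong\Omega(F_\iota M). \tag{10}$$
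By Step 4 the right side is exact in $M$, so $\Omega$ is exact. By (8), (9) and (10), $\dim\Omega(M)=\dim M/\dim I$. In particular, $\Omega$ is faithful.

An exact faithful functor from a locally finite abelian category to finite-dimensional vector spaces identifies that category with the finite-dimensional comodules over the coend of the functor [EGNO, Theorem 1.10.1]. By definition, $\mathcal O^\imath$ is the coend of $\omega$. The natural map from $\mathcal O^\imath$ to the coend of $\Omega$ has as its dual the restriction map $\operatorname{End}(\Omega)\to\operatorname{End}(\omega)$. That map is bijective by the universal property of the Kan extension.

So $\Omega$ is the required equivalence. Statement 1 now follows from Theorem B.

### Step 6: integral forms

Define $\Omega_R$ and $\mathcal O^\imath_R$ by the same formulas over $R$. Let $M$ be a $U_R$-lattice whose reduction lies in $\mathcal C$. Then $F_\iota M$ is the unique lift of its tilting reduction. It is therefore a summand of a direct sum of objects of $\mathcal A$.

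By (10), $\Omega_R(M)$ is free of finite rank and commutes with base change to $k$ and $K$. Over $K$, the category $\mathcal C$ is semisimple, so Step 5 gives an equivalence there as well. Taking $M$ to be a Weyl module proves statement 2.

Statement 3 means that
$$\mathcal O^\imath=k\otimes_R(\mathcal O_R^\imath/\text{torsion}).$$
Let $x\in\mathcal O_R^\imath$ be a torsion element. Choose $n$ so large that a representative of $x$, and the relations showing that it is torsion, involve only tensor powers of degree at most $n$.

Choose a finite saturated set of weights whose truncated category contains $F^jI$ for all $j\le n$. That category is the module category of a generalized $q$-Schur algebra $\Sigma$, which is free of finite rank over $R$ and compatible with base change. Put $Q=\Omega_R(\Sigma)$, a right $\Sigma$-module.

Since $\Omega$ is exact, $k\otimes Q$ is projective, and hence so is $Q$. For a $\Sigma$-lattice $M$, the natural map $Q\otimes_\Sigma M\to\Omega_R(M)$ is an isomorphism, because it is one modulo $\pi$ and its target is free.

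Every endomorphism of $k\otimes Q$ lifts to $Q$. Thus every element of $(\mathcal O^\imath)^*=\operatorname{End}(\Omega)$ lifts, in degrees at most $n$, to a family of operators over $R$ commuting with $H_i$, $u$ and $t$. Such a family takes values in the torsion-free ring $R$, so it annihilates $x$. Hence $x$ maps to zero in $\mathcal O^\imath$. This proves statement 3. ∎

## References

- [A] H. H. Andersen, The strong linkage principle for quantum groups at roots of 1, *J. Algebra* 260 (2003).
- [AST] H. H. Andersen, C. Stroppel, D. Tubbenhauer, Cellular structures using $U_q$-tilting modules, *Pacific J. Math.* 292 (2018).
- [BK] J. Brundan, A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras, *Invent. Math.* 178 (2009).
- [BS] H. Bao, J. Song, Symmetric subgroup schemes, Frobenius splittings, and quantum symmetric pairs, arXiv:2212.13426.
- [BSW] J. Brundan, A. Savage, B. Webster, Brauer and iquantum categorification, arXiv:2610.25922.
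- [CS] W. Cui, Y. Shen, Canonical basis of $q$-Brauer algebras and $\imath$Schur dualities, arXiv:2203.02082.
- [D] S. Donkin, *The q-Schur Algebra*, Cambridge University Press, 1998.
- [DPS] J. Du, B. Parshall, L. Scott, Quantum Weyl reciprocity and tilting modules, *Comm. Math. Phys.* 195 (1998).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [GW] F. Goodman, H. Wenzl, Semisimplicity criteria for algebras with a Jones basic construction, arXiv:2605.08649.
- [LR] R. Leduc, A. Ram, A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras, *Adv. Math.* 125 (1997).
- [M] H. Morton, A basis for the Birman–Wenzl algebra (based on joint work with A. Wassermann), arXiv:1012.3116.
- [Mo] A. Molev, A new quantum analog of the Brauer algebra, *Czech. J. Phys.* 53 (2003).
- [Ne] C. Negron, Revisiting the Steinberg representation at arbitrary roots of 1, arXiv:2306.14453.
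- [Ng] D. T. Nguyen, A cellular basis of the $q$-Brauer algebra related with Murphy bases of the Hecke algebras, arXiv:1302.4272.
- [OW] R. Orellana, H. Wenzl, $q$-Centralizer algebras for spinor groups, *J. Algebra* 253 (2002).
- [P] J. Paradowski, Filtrations of modules over the quantum algebra, *Proc. Sympos. Pure Math.* 56 (1994).
- [RS] H. Rui, L. Song, Decomposition matrices of Birman–Murakami–Wenzl algebras, arXiv:1411.3067.
- [RSS] H. Rui, M. Si, L. Song, The Jucys–Murphy basis and semisimplicity criteria for the $q$-Brauer algebra, arXiv:2211.14756.
- [So] W. Soergel, Character formulas for tilting modules over Kac–Moody algebras, *Represent. Theory* 2 (1998).
- [SSS] H. Salmasian, A. Savage, Y. Shen, The disoriented skein and iquantum Brauer categories, arXiv:2507.12328.
- [ST] A. Sartori, D. Tubbenhauer, Webs and $q$-Howe dualities in types BCD, *Trans. Amer. Math. Soc.* 371 (2019).
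- [SZ] J. Song, W. Zhang, Representations of quantum symmetric pairs at roots of unity, arXiv:2601.19670.
- [W] H. Wenzl, A $q$-Brauer algebra, arXiv:1102.3892.
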